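\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}

\title[Bidegrees of generators of COHA]{Bidegrees of the free generators of the Cohomological Hall algebra of a symmetric quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the paper \cite{E}, Efimov proved that the Cohomological Hall algebra of a symmetric quiver is free super-commutative on a bigraded space $V^{prim}\otimes\Q[x],$ and that for each dimension vector $\gamma$ only finitely many components $V^{prim}_{\gamma,k}$ are non-zero. He also gave a bound for the possible values of $k.$

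We obtain the exact form of this theorem: for every symmetric quiver and every $(\gamma,k),$ we decide whether $V^{prim}_{\gamma,k}$ is zero (Theorem \ref{support_intro}). The highest degree of a generator is an explicit piecewise quadratic function of $\gamma,$ with a correction for one family of quivers and dimension vectors, which we call stars. There are no gaps below this degree, except for a subfamily of stars where we list all the gaps. We also compute the dimension of the highest component (Theorem \ref{top_intro}).

As a consequence, we find all the monomials which occur in the quantum Donaldson-Thomas invariants of symmetric quivers and, for indivisible $\gamma,$ the dimension of the variety of stable nilpotent representations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the free generators of the Cohomological Hall algebra (COHA) of a symmetric quiver with zero potential. We determine the set of their bidegrees.

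Let $Q$ be a finite quiver with vertex set $I$ and with $a_{ij}=a_{ji}$ arrows from $i$ to $j.$ Let $\chi_Q$ be its Euler form, and let $(\cH,\star)$ be its rational COHA, introduced by Kontsevich and Soibelman \cite{KS}. By \cite{E}, Theorem 1.1, this algebra is free super-commutative on a $(\Z_{\geq0}^I\times\Z)$-graded space $V^{prim}\otimes\Q[x],$ and for each $\gamma\ne0$ the series
$$\Omega_\gamma(q):=\sum_{d\geq0}\dim V^{prim}_{\gamma,\chi_Q(\gamma,\gamma)+2d}\,q^d$$
is a polynomial. The remaining components of $V^{prim}$ vanish for trivial reasons. Hence the bidegrees of generators are described by the finite sets
$$D(Q,\gamma):=\{d\geq0\mid V^{prim}_{\gamma,\chi_Q(\gamma,\gamma)+2d}\ne0\}.$$

Vertices with $\gamma^i=0$ can be deleted without changing $\Omega_\gamma.$ By a {\it pair} $P=(Q,\gamma)$ we mean a non-empty symmetric quiver together with a dimension vector having all $\gamma^i>0.$ Two distinct vertices are {\it adjacent}, $i\sim j,$ if $a_{ij}>0.$ We write $|\gamma|=\sum_i\gamma^i$ and $b_+=\max(b,0).$ Intervals $[b,b']$ consist of integers, and are empty for $b>b'.$ Put
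$$A(\gamma):=\sum_{i<j}a_{ij}\gamma^i\gamma^j+\sum_ia_{ii}\binom{\gamma^i}2,\qquad g=g(P):=1+A(\gamma)-\sum_i\binom{\gamma^i+1}2.$$

Let us recall what is known. Theorem 1.2 of \cite{E} says that every $d\in D(P)$ satisfies
\begin{equation}\label{Efimov_bound}d\leq g+\sum_{i:\,a_{ii}=0}\binom{\gamma^i}2.\end{equation}
Bounds of this kind for reductive groups were obtained by Hennecart \cite{H} and by Hennecart and Kinjo \cite{HK}. The better inequality $d\leq g$ can be read off from the work of Dotsenko, Feigin and Reineke \cite{DFR}. It corresponds to the dimension of the nullcone, see \cite{MR}, \cite{R2}, \cite{GR}. A criterion for $D(P)\ne\emptyset$ follows from the results of Meinhardt and Reineke \cite{MR} and of Le Bruyn and Procesi \cite{LP}. For one vertex, Reineke \cite{R1} gave a formula for $\Omega_\gamma$ in terms of cyclic words. The freeness theorem itself has been extended to quivers with potential, as a PBW theorem \cite{DaM}, and reproved by means of vertex algebras \cite{DoM}. We refer to \cite{R3} for a survey. As far as we know, neither the largest element of $D(P)$ nor its gaps have been determined in general.

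Our answer involves one more number. For a vertex $i$ without loops, put
\begin{equation}\label{def_p}p_i=p_i(P):=\sum_{r\geq1}\Big(\gamma^i-\sum_{j\ne i}\min(a_{ij},r)\gamma^j\Big)_+\in\Z_{\geq0}\cup\{\infty\}.\end{equation}
For a vertex with a loop, put $p_i:=0.$ Let $p=p(P):=\sum_ip_i.$ We call $P$ {\it admissible} if $Q$ is connected and $p<\infty.$

We call $P$ a {\it star} if it has a vertex $c$ (the center) with $n:=\gamma^c\geq2,$ such that every other vertex $i$ (a leaf) has no loops, is adjacent to $c$ and to nothing else, and has $\gamma^i=r_in$ for an integer $r_i.$ The set of leaves may be empty. In an admissible star we have $r_i\leq a_{ic}$ for all leaves, and we put
$$m:=a_{cc}+\sum_{i\ne c}r_i^2,\qquad h:=\#\{i\ne c\mid r_i<a_{ic}\},\qquad
\eps:=\begin{cases}0&\text{if $n=2$ and $m$ is even;}\\1&\text{otherwise.}\end{cases}$$
The center is unique unless $P$ consists of two loopless vertices of equal dimension, and then its choice does not matter.

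If $|\gamma|=1,$ then $\Omega_\gamma=1.$ Our main result covers all the other cases.

\begin{theo}\label{support_intro}Let $P=(Q,\gamma)$ be a pair with $|\gamma|\geq2.$ If $P$ is not admissible, then $D(P)=\emptyset.$ If $P$ is admissible, then
$$D(P)=\begin{cases}
[0,g-p]&\text{if $P$ is not a star;}\\
[0,g-p-\eps]&\text{if $P$ is a star with $h>0;$}\\
[0,g-p-\eps]\setminus\{1\}&\text{if $P$ is a star with $h=0,$ $n\geq3;$}\\
[0,g-p-\eps]\cap2\Z&\text{if $P$ is a star with $h=0,$ $n=2.$}
\end{cases}$$\end{theo}

For a familiar example, take two loopless vertices with $a$ arrows in each direction, and $\gamma=(1,n),$ $n\leq a.$ The bound \eqref{Efimov_bound} is $an-n,$ while $g=an-\binom{n+1}2$ and $p=\binom n2.$ So $g-p=n(a-n),$ in agreement with the fact that $\Omega_\gamma$ is a Gaussian binomial coefficient in this case \cite{FR}.

Our second result counts the generators of highest degree. For an admissible pair, put $I_+:=\{i\mid p_i>0\}.$ For $i\in I_+,$ let $\rho_i$ be the number of non-zero terms in \eqref{def_p}. Take variables $y_i,$ $i\in I,$ and for $j\notin I_+$ put
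$$w_j:=(-1)^{a_{jj}}y_j\prod_{i\in I_+}(-y_i)^{\min(a_{ij},\rho_i)}\prod_{i\in I_+:\,a_{ij}>\rho_i}(1-y_i).$$
Define
$$B_P(y):=\sum_\beta\prod_{j\notin I_+}w_j^{\beta^j},$$
where $\beta$ runs over the vectors in $\Z_{\geq0}^{I\setminus I_+}$ such that $A(\beta)=0$ and $\sum_{j\sim i}\beta^j\leq1$ for all $i\in I_+.$ Below, $\mu$ is the M\"obius function and $[y^\beta]$ denotes the coefficient of $y^\beta.$

\begin{theo}\label{top_intro}Let $P=(Q,\gamma)$ be admissible, $|\gamma|\geq2.$ Then
\begin{equation}\label{top_formula}[q^{g-p}]\,\Omega_\gamma=(-1)^{\chi_Q(\gamma,\gamma)+1}\sum_{e\mid\gamma}\frac{\mu(e)}e\,[y^{\gamma/e}]\log B_P(y).\end{equation}
This is the leading coefficient of $\Omega_\gamma,$ unless $P$ is a star with $\eps=1.$ For such a star, $[q^{g-p-1}]\,\Omega_\gamma$ equals $hn+1$ if $m\geq2,$ and $2h$ if $m=1.$\end{theo}

We use the freeness theorem of \cite{E} as an input; otherwise the proofs are elementary. For the upper bound, we sum the generating function of $\cH$ over the vertices in $I_+,$ and find a rescaling of the variables after which it is regular at $q=\infty.$ For non-vanishing, we use two recursions with non-negative terms. One is the unlinking of Ekholm, Kucharski and Longhi \cite{EKL}, which was applied to the computation of DT invariants in \cite{JKLNS}. The other comes from the count of nilpotent matrices by Jordan type, as in Hua's formula \cite{Hua}. We claim no novelty for the recursions. The point is that the edge to be unlinked can be chosen so that the resulting intervals of degrees cover the whole range.

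The plan of the paper is the following.

In Section \ref{s:preliminaries} we collect the facts about COHA which we need, normalize its generating function, and derive the two recursions.

Section \ref{s:main} contains the proofs of Theorem \ref{support_intro} (Theorem \ref{support}) and Theorem \ref{top_intro} (Theorem \ref{top}).

In Section \ref{s:applications} we apply the results to quantum DT invariants and to moduli spaces of representations.

\section{Preliminaries on COHA and its generating function}
\label{s:preliminaries}

\subsection{Generators of COHA}

The Euler form is $\chi_Q(\gamma_1,\gamma_2)=\sum_i\gamma_1^i\gamma_2^i-\sum_{i,j}a_{ij}\gamma_1^i\gamma_2^j.$ Let $M_\gamma$ be the affine space of representations of $Q$ in the spaces $\C^{\gamma^i},$ and let $G_\gamma=\prod_iGL(\gamma^i,\C).$ Then
$$\cH_\gamma=H^\cdot_{G_\gamma}(M_\gamma,\Q)=\Q[x_{i,\alpha}\mid i\in I,\ 1\leq\alpha\leq\gamma^i]^{\prod_iS_{\gamma^i}},$$
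and a polynomial of degree $d$ has bidegree $(\gamma,\chi_Q(\gamma,\gamma)+2d).$ Let $\cH_\gamma^{prim}$ be the subring of polynomials which depend only on the differences of the variables. Its $\star$-decomposable elements form a homogeneous ideal with respect to the usual multiplication of polynomials, and $V_\gamma^{prim}$ can be taken to be any graded complement to this ideal (\cite{E}, proof of Theorem 3.1). In particular,
\begin{equation}\label{constant}\Omega_\gamma\ne0\quad\Longrightarrow\quad\Omega_\gamma(0)=1.\end{equation}

\subsection{The generating function}

Put $(q)_n=\prod_{k=1}^n(1-q^k)$ and $(q)_\gamma=\prod_i(q)_{\gamma^i}.$ On $\Q(q^{1/2})[[t_i\mid i\in I]],$ let $\psi_e$ raise $q^{1/2}$ and all $t_i$ to the $e$-th power. We have mutually inverse operations
$$\Exp f=\exp\sum_{e\geq1}\frac{\psi_ef}e,\qquad\Log F=\sum_{e\geq1}\frac{\mu(e)}e\psi_e\log F.$$
They commute with substitutions of monomials for the $t_i.$ Freeness gives the identity (\cite{E}, Corollary 4.1)
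\begin{equation}\label{H}H_Q:=\sum_\gamma\frac{(-q^{1/2})^{\chi_Q(\gamma,\gamma)}}{(q)_\gamma}t^\gamma
=\Exp\Big(\sum_{\gamma\ne0}\frac{(-q^{1/2})^{\chi_Q(\gamma,\gamma)}\Omega_\gamma(q)}{1-q}t^\gamma\Big).\end{equation}

Since we are interested in the highest degrees, we put $v=q^{-1}$ and
$$T_P(v)=T_\gamma(v):=v^{g(P)}\Omega_\gamma(v^{-1}).$$
This Laurent polynomial has non-negative coefficients. Denote by $S(P)=g-D(P)$ the set of exponents which occur in it. By \eqref{constant},
\begin{equation}\label{max}S(P)\ne\emptyset\quad\Longrightarrow\quad\max S(P)=g(P).\end{equation}
We have $1/(q)_n=(-1)^nv^{\binom{n+1}2}/(v)_n,$ and
$$g=1-\tfrac12\chi_Q(\gamma,\gamma)-\tfrac12\sum_i(a_{ii}+1)\gamma^i.$$
Hence in the variables $z_i=v^{(a_{ii}+1)/2}t_i$ the identity \eqref{H} becomes
\begin{equation}\label{F}F_Q:=\sum_\gamma(-1)^{\sum_ia_{ii}\gamma^i}\frac{v^{A(\gamma)}}{(v)_\gamma}z^\gamma
=\Exp\Big(\sum_{\gamma\ne0}(-1)^{\chi_Q(\gamma,\gamma)}\frac{T_\gamma(v)}{v-1}z^\gamma\Big).\end{equation}

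If the quiver of a pair $P$ is disconnected, then $F_Q$ is a product over the components, so $T_P=0.$ For the quiver $Q_m$ with one vertex and $m$ loops, we write $\Omega_n^{(m)},$ $T_n^{(m)}$ and
$$g_n^{(m)}=(m-1)\binom n2-n+1.$$
Euler's identities say that $F_{Q_0}=\Exp(\frac z{1-v})$ and $F_{Q_1}=\Exp(\frac{-z}{1-v}).$ So $\Omega_n^{(0)}=\Omega_n^{(1)}=0$ for $n\geq2.$

\subsection{Two recursions}

Let $P=(Q,\gamma)$ be a pair, and let $i\sim j.$ Put $a:=a_{ij}$ and $\nu:=\min(\gamma^i,\gamma^j).$ Define a symmetric quiver $Q'$ on $I\sqcup\{u\}$ by
\begin{gather*}a'_{ij}=a-1,\qquad a'_{ui}=a_{ii}+a-1,\qquad a'_{uj}=a_{jj}+a-1,\\
a'_{uu}=a_{ii}+a_{jj}+2a-1,\qquad a'_{ul}=a_{il}+a_{jl}\quad(l\in I\setminus\{i,j\}),\end{gather*}
keeping the other multiplicities. Note that $u$ always has a loop. For $0\leq k\leq\nu,$ let $\gamma_k$ have the values $\gamma^i-k,$ $\gamma^j-k,$ $k$ at $i,$ $j,$ $u,$ and agree with $\gamma$ elsewhere. Let $P_k$ be the pair obtained from $(Q',\gamma_k)$ by deleting the vertices of dimension zero.

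\begin{lemma}[Unlinking, \cite{EKL}]\label{unlink}We have
$$T_P=\sum_{k=0}^\nu v^{k(a-1)}T_{P_k},\qquad g_k:=k(a-1)+g(P_k)=g-(\gamma^i-k)(\gamma^j-k).$$
In particular, $S(P)$ is the union of the sets $k(a-1)+S(P_k).$\end{lemma}

\begin{proof}Counting $b\times b'$ matrices over a field with $v$ elements according to their rank, we get
$$\frac{v^{bb'}}{(v)_b(v)_{b'}}=\sum_{k=0}^{\min(b,b')}\frac{(-1)^kv^{\binom k2}}{(v)_{b-k}(v)_{b'-k}(v)_k}.$$
This holds for all prime powers $v,$ hence identically. Let $A'$ be the function $A$ for the quiver $Q'.$ For any $\gamma,$ the definition of $Q'$ gives
\begin{equation}\label{A_prime}A'(\gamma_k)+k(a-1)=A(\gamma)-\gamma^i\gamma^j+\binom k2,\qquad\sum_la'_{ll}\gamma_k^l\equiv\sum_la_{ll}\gamma^l+k\pmod2.\end{equation}
Therefore $F_Q$ is obtained from $F_{Q'}$ by the substitution $z_u=v^{a-1}z_iz_j.$ Since $|\gamma_k|=|\gamma|-k,$ the congruence also shows that $\chi_{Q'}(\gamma_k,\gamma_k)\equiv\chi_Q(\gamma,\gamma)$ modulo $2.$ Taking $\Log$ in \eqref{F}, we obtain the formula for $T_P.$ The formula for $g_k$ follows from the first equality in \eqref{A_prime}.\end{proof}

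Now fix $m\geq2,$ and let $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ be a partition of $n.$ Define a pair $P^\lambda$ as follows. Its vertices are the distinct parts $k$ of $\lambda,$ the dimension $\beta^k$ at $k$ is the multiplicity of $k$ in $\lambda,$ and
$$a_{kl}=(m-1)kl-2\min(k,l)+\delta_{kl}\geq0.$$
The vertex $1$ has $m-2$ loops, and every other vertex has at least one. Put
$$\sigma(\lambda):=2\sum_s(s-1)\lambda_s=\sum_{k,l}\min(k,l)\beta^k\beta^l-n.$$

\begin{lemma}\label{Jordan}For $m\geq2$ we have $\Omega_n^{(m)}=\sum_{\lambda\vdash n}q^{\sigma(\lambda)}\Omega_{P^\lambda}.$\end{lemma}

\begin{proof}Over a field with $q^{-1}$ elements there are $q^{n-n^2}$ nilpotent $n\times n$ matrices \cite{FH}. The centralizer of such a matrix of type $\lambda$ in $GL(n)$ has order $q^{-\sigma(\lambda)-n}(q)_\beta.$ Hence
$$\frac1{(q)_n}=\sum_{\lambda\vdash n}\frac{q^{\sigma(\lambda)}}{(q)_\beta}.$$
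The quiver with vertices $1,2,\dots$ and multiplicities $a_{kl}$ has $\chi(\beta,\beta)=(1-m)n^2+2\sigma(\lambda)+2n.$ So its series \eqref{H} turns into $H_{Q_m}$ under the substitution $t_k=(t/q)^k;$ only finitely many vertices contribute to each power of $t.$ It remains to take $\Log.$\end{proof}

\section{Bidegrees of generators of COHA of a symmetric quiver}
\label{s:main}

Since $S(P)=g-D(P),$ Theorem \ref{support_intro} can be stated as follows.

\begin{theo}\label{support}Let $P$ be a pair with $|\gamma|\geq2.$ If $P$ is not admissible, then $S(P)=\emptyset.$ If $P$ is admissible, then
$$S(P)=\begin{cases}
[p,g]&\text{if $P$ is not a star;}\\
[p+\eps,g]&\text{if $P$ is a star with $h>0;$}\\
[p+\eps,g]\setminus\{g-1\}&\text{if $P$ is a star with $h=0,$ $n\geq3;$}\\
[p+\eps,g]\cap(g+2\Z)&\text{if $P$ is a star with $h=0,$ $n=2.$}
\end{cases}$$\end{theo}

\begin{proof}We start with another description of the numbers $p_i.$ For a loopless vertex $i,$ form the multiset $L_i$ to which each $j\sim i$ contributes $\gamma^j$ copies of each of the numbers $0,1,\dots,a_{ij}-1.$ Then $\sum_{j\ne i}\min(a_{ij},r)\gamma^j$ is the number of elements of $L_i$ which are less than $r.$ Hence {\it $p_i$ is the sum of the $\gamma^i$ smallest elements of $L_i,$ and $p_i=\infty$ if $|L_i|<\gamma^i.$} In particular, for loopless $i$ we have
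\begin{equation}\label{p_zero}p_i=0\quad\Longleftrightarrow\quad\gamma^i\leq\sum_{j\sim i}\gamma^j.\end{equation}

The first step is the vanishing statement.

\begin{lemma}\label{vanishing}Let $|\gamma|\geq2.$ If $p=\infty,$ then $T_P=0.$ If $P$ is admissible, then $T_P\in v^p\Z[v],$ and $[v^p]T_P$ equals the right-hand side of \eqref{top_formula}.\end{lemma}

\begin{proof}Let $I_+=\{i\mid p_i>0\}.$ By \eqref{p_zero}, a vertex in $I_+$ has larger dimension than each of its neighbors. So there are no arrows within $I_+.$ If $0<p_i<\infty,$ the non-zero terms of \eqref{def_p} are those with $1\leq r\leq\rho_i.$ If $p_i=\infty,$ all the terms are non-zero, and we choose an arbitrary integer $\rho_i\geq1.$ Put
$$f_i(N):=\sum_{r=1}^{\rho_i}\min(N,r)=\sum_{k=0}^{N-1}(\rho_i-k)_+,\qquad
\tilde p:=\sum_{i\in I_+}\Big(\rho_i\gamma^i-\sum_{j\notin I_+}f_i(a_{ij})\gamma^j\Big).$$
Then $\tilde p=p$ if $p<\infty,$ and otherwise $\tilde p$ can be made arbitrarily large.

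In \eqref{F}, perform the summation over the coordinates in $I_+,$ using Euler's identity in the form
$$\sum_{b\geq0}\frac{(v^Nz)^b}{(v)_b}=\Exp\Big(\frac z{1-v}\Big)\prod_{k=0}^{N-1}(1-v^kz).$$
We get $F_Q=\Exp\big(\sum_{i\in I_+}\frac{z_i}{1-v}\big)\cdot G,$ where
$$G=\sum_{\beta\in\Z_{\geq0}^{I\setminus I_+}}(-1)^{\sum_ja_{jj}\beta^j}\frac{v^{A(\beta)}z^\beta}{(v)_\beta}\prod_{i\in I_+}\prod_{k=0}^{N_i(\beta)-1}(1-v^kz_i),\qquad N_i(\beta):=\sum_ja_{ij}\beta^j.$$
Now rescale the variables:
$$z_i=v^{-\rho_i}y_i\quad(i\in I_+),\qquad z_j=v^{\sum_{i\in I_+}f_i(a_{ij})}y_j\quad(j\notin I_+).$$
Then $z^\gamma=v^{-\tilde p}y^\gamma,$ and the term of $G$ indexed by $\beta$ becomes
$$(-1)^{\sum_ja_{jj}\beta^j}\frac{v^{\Delta(\beta)}y^\beta}{(v)_\beta}\prod_{i\in I_+}\prod_{k=0}^{N_i(\beta)-1}\big(v^{(\rho_i-k)_+}-v^{(k-\rho_i)_+}y_i\big),$$
where
$$\Delta(\beta)=A(\beta)+\sum_{i\in I_+}\sum_{r=1}^{\rho_i}\Big(\sum_j\beta^j\min(a_{ij},r)-\min(N_i(\beta),r)\Big).$$
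The function $\min(\,\cdot\,,r)$ is subadditive, so each bracket is non-negative. For a given $i,$ the bracket with $r=1$ vanishes if and only if $\sum_{j\sim i}\beta^j\leq1,$ and in this case the brackets vanish for all $r.$ It follows that all the coefficients of $G,$ as a series in $y,$ are regular at $v=0,$ and that $G|_{v=0}=B_P(y)$ for admissible $P.$

The operation $\Log$ preserves regularity at $v=0$ and commutes with setting $v=0.$ Since $|\gamma|\geq2,$ formula \eqref{F} gives
$$[y^\gamma]\Log G=(-1)^{\chi_Q(\gamma,\gamma)}\frac{v^{-\tilde p}\,T_P(v)}{v-1}.$$
Hence $T_P\in v^{\tilde p}\Z[v],$ which forces $T_P=0$ if $p=\infty.$ For admissible $P,$ we set $v=0$ and obtain the formula for $[v^p]T_P.$\end{proof}

This settles the case of non-admissible pairs, and shows that $S(P)\subset[p,g]$ for admissible ones. To prove non-vanishing, we need to follow the number $p$ under unlinking.

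Call an edge $(i,j),$ where $i\sim j,$ {\it good} if

1) $a_{ij}\geq a_{il}$ for all $l\ne i;$

2) $\gamma^l\leq\gamma^i$ for every loopless $l\sim i.$

Every connected pair with at least two vertices has a good edge. Indeed, take for $i$ a loopless vertex of the largest dimension among loopless vertices (or any vertex, if all of them have loops), and then choose $j$ to satisfy 1).

For the unlinking at a good edge we have
\begin{equation}\label{other_vertices}p_j(P)=0,\qquad p_l(P_k)=p_l(P)\quad\text{for }l\in I\setminus\{i,j\},\ 0\leq k\leq\nu.\end{equation}
The first equality follows from 2) and \eqref{p_zero}. For the second, let $l$ be loopless. If $l\not\sim i,$ then $a'_{ul}=a_{jl},$ so $L_l$ does not change. If $l\sim i,$ then in $Q'$ the vertex $l$ is adjacent to $i$ and $u,$ whose dimensions add up to $\gamma^i\geq\gamma^l.$ In this case both sides are zero.

Put $b_k:=k(a-1)+p(P_k).$ Thus the $k$-th term in Lemma \ref{unlink} has its exponents in $[b_k,g_k].$ The next lemma will be used to show that there are no holes between consecutive intervals.

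\begin{lemma}\label{overlap}Let $P$ be admissible, and let $(i,j)$ be a good edge with $a=a_{ij}\geq2.$ There is $k_0\in[0,\nu],$ equal to zero if $\gamma^i=\gamma^j,$ such that the pairs $P_k$ with $k_0\leq k\leq\nu$ are admissible, and $b_{k_0}=p.$ Moreover, for $k_0\leq k<\nu$ there is an admissible pair $P_k^-,$ obtained from $P_k$ by replacing $a'_{ij}$ with a number in $[1,a-1],$ such that
\begin{equation}\label{no_hole}g_k+1-b_{k+1}\geq g(P_k^-)-p(P_k^-).\end{equation}\end{lemma}

\begin{proof}Since $a\geq2,$ the vertices $i,j,u$ are pairwise adjacent in $Q',$ and $u$ is adjacent to all the neighbors of $i$ and $j.$ Hence all $P_k$ are connected. The vertex $j$ contributes nothing to $p(P_k),$ by 2) and \eqref{p_zero}. In view of \eqref{other_vertices}, only the contribution of $i$ can depend on $k.$

If $i$ has a loop, put $k_0=0$ and $\kappa_k=0$ for all $k.$ Suppose that $i$ is loopless. The multiset attached to $i$ in $(Q',\gamma_k)$ does not depend on $k;$ denote it by $L'.$ It is obtained from $L_i$ by removing $\gamma^j$ copies of $a-1,$ which is the largest element of $L_i$ by 1). Put $k_0:=(\gamma^i-|L'|)_+.$ Since $\gamma^i\leq|L_i|,$ we have $k_0\leq\nu.$ Since $|L'|\geq\gamma^j,$ we have $k_0=0$ if $\gamma^i=\gamma^j.$ For $k\geq k_0$ the pair $P_k$ is admissible. The $\gamma^i$ smallest elements of $L_i$ are the $\gamma^i-k_0$ smallest elements of $L'$ together with $k_0$ copies of $a-1.$ Hence $b_{k_0}=p.$ For $k_0\leq k<\nu,$ let $\kappa_k$ be the $(\gamma^i-k)$-th smallest element of $L'.$

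In both cases we have
\begin{equation}\label{step}b_{k+1}-b_k=a-1-\kappa_k,\qquad k_0\leq k<\nu.\end{equation}
Define $P_k^-$ by replacing $a'_{ij}=a-1$ with $\min(a-1,\kappa_k+1).$ This preserves adjacency, so $p_j$ remains zero. For loopless $i$ it removes from $L'$ only elements greater than $\kappa_k.$ Thus $p(P_k^-)=p(P_k).$ Both $i$ and $j$ have positive dimension in $P_k,$ so $g(P_k)\geq g(P_k^-)+a-2-\kappa_k.$ Together with \eqref{step}, this gives
$$g_k+1-b_{k+1}=g(P_k)-p(P_k)-(a-2-\kappa_k)\geq g(P_k^-)-p(P_k^-).\qedhere$$\end{proof}

In the inductions on pairs below, we order them lexicographically by $(|\gamma|,\sum_{i<j}a_{ij}).$ All the pairs $P_k$ and $P_k^-$ are smaller than $P.$ Note also that the property of being a star depends only on the dimensions, on the adjacency relation and on the set of loopless vertices.

\begin{lemma}\label{non_star}If $P$ is admissible and is not a star, then $p\leq g$ and $[p,g]\subset S(P).$\end{lemma}

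\begin{proof}If $P$ has one vertex, then $|\gamma|=1,$ $p=g=0$ and $T_P=1.$ Otherwise, unlink a good edge $(i,j),$ and assume the lemma for smaller pairs.

\smallskip
{\noindent{\bf Claim.}} {\it If $k\geq1$ and $P_k$ is a star, then $k=\gamma^i=\gamma^j\geq2.$}

\smallskip
Indeed, $u$ has a loop, so it is the center and $k\geq2.$ Suppose that $\gamma^i>k.$ Then $i$ is a leaf of $P_k.$ So it is loopless, it has no neighbors in $I\setminus\{i,j\},$ and $a-1=a'_{ui}>0.$ Two leaves cannot be adjacent, so $j$ has been deleted, that is, $\gamma^j=k.$ Since $a'_{ul}=a_{jl}$ for $l\ne i,j,$ we see that $P$ is a star with center $j,$ a contradiction. The same argument excludes $\gamma^j>k.$ The claim follows.

\smallskip
{\it Case 1: $a\geq2.$} Put $K:=\nu-1$ if $\gamma^i=\gamma^j\geq2,$ and $K:=\nu$ otherwise. Then $k_0\leq K$ and $g_K\in\{g-1,g\}.$ For $k_0\leq k\leq K$ the admissible pair $P_k$ is not a star: for $k\geq1$ this is the claim, and $P_0$ has the same adjacency as $P.$ Hence the pairs $P_k^-,$ $k_0\leq k<K,$ are not stars either. By induction, the intervals $[b_k,g_k],$ $k_0\leq k\leq K,$ are non-empty and lie in $S(P),$ and the right-hand side of \eqref{no_hole} is non-negative for $k_0\leq k<K.$ So $b_{k+1}\leq g_k+1,$ and the intervals cover $[p,g_K].$ Also $p=b_{k_0}\leq g_{k_0}\leq g,$ and $g\in S(P)$ by \eqref{max}.

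\smallskip
{\it Case 2: $a=1.$} If $i$ is loopless, then $L_i$ consists of zeros, by 1). So in any case $p_i(P)=0.$ We check that $P_\nu$ is admissible and $p(P_\nu)=p.$ The vertex $u$ and the vertices in $I\setminus\{i,j\}$ span a connected subquiver, and at most one of $i,j$ is present in $P_\nu.$ If that vertex has a loop, then it is adjacent to $u$ and contributes nothing to $p.$ If it is loopless, then by 2) it is $i,$ and \eqref{p_zero} for $P$ gives
$$0<\gamma^i-\gamma^j\leq\sum_{l\sim i,\ l\ne j}\gamma^l.$$
So $i$ has a neighbor in $P_\nu,$ and $p_i(P_\nu)=0.$ By \eqref{other_vertices}, our assertion follows. We also have $g(P_\nu)=g.$ If $P_\nu$ is not a star, we conclude by induction.

Suppose that $P_\nu$ is a star. Then $\gamma^i=\gamma^j=\nu\geq2.$ The vertex $i$ has a loop or a neighbor other than $j,$ since otherwise $P$ would be a star with center $j.$ The same holds with $i$ and $j$ interchanged. Hence $P_{\nu-1}$ is connected. In this pair $i$ and $j$ have dimension $1,$ so they contribute nothing to $p,$ and $P_{\nu-1}$ is not a star. Thus $p(P_{\nu-1})=p$ and $g(P_{\nu-1})=g-1.$ By induction, $p\leq g-1$ and $[p,g-1]\subset S(P).$ Finally, $g\in S(P)$ by \eqref{max}.\end{proof}

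It remains to treat stars. We begin with those which have no leaves.

\begin{lemma}\label{one_vertex}Let $m,n\geq2.$ Then $T_n^{(m)}(0)=1$ if $\eps=0,$ and $T_n^{(m)}\equiv v\pmod{v^2}$ if $\eps=1.$ Further,
$$D(Q_m,2)=[0,m-2]\cap2\Z,\qquad D(Q_m,n)=[0,g_n^{(m)}-1]\setminus\{1\}\quad(n\geq3).$$\end{lemma}

\begin{proof}Put $\eta=(-1)^m.$ Modulo $v^2$ we have $F_{Q_m}\equiv1+\eta(1+v)z,$ hence
$$\Log F_{Q_m}\equiv\Log(1+\eta z)+v\,\frac{\eta z}{1+\eta z}.$$
Here $\Log(1-z)=-z$ and $\Log(1+z)=z-z^2.$ Comparing with \eqref{F}, and recalling that the coefficients of $T_n^{(m)}$ are non-negative, we get the first assertion.

Now apply Lemma \ref{Jordan}. The partition $(n)$ contributes $1,$ and all the other partitions have $\sigma(\lambda)\geq2.$ So the degree $0$ occurs in $\Omega_n^{(m)}$ and the degree $1$ does not. For $n=2$ we get $\Omega_2^{(m)}=1+q^2\Omega_2^{(m-2)},$ which gives $D(Q_m,2).$

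Let $n\geq3.$ By the first assertion, $\deg\Omega_n^{(m)}=g_n^{(m)}-1.$ We have to show that all the degrees in $[2,g_n^{(m)}-1]$ occur. Suppose that $P^\lambda$ is connected, has $p=0$ and has a vertex of dimension $1.$ Then it is not a star, and by Lemma \ref{non_star} the partition $\lambda$ contributes the whole interval
$$J_\lambda:=[\sigma(\lambda),\sigma(\lambda)+g(P^\lambda)].$$
We use induction on $m.$

\smallskip
{\it Case 1: $m=2.$} Here $g_n^{(2)}-1=n(n-3)/2,$ so we may assume that $n\geq4.$ For $s=n-1,n-2,\dots,3,$ write $n-s=2k+e$ with $e\in\{0,1\},$ and take $\lambda=(s,2^k,1^e).$ We have
$$a_{11}=a_{12}=0,\qquad a_{22}=1,\qquad a_{1s}=s-2,\qquad a_{2s}=2s-4.$$
So $P^\lambda$ satisfies the conditions above, and
$$\sigma(\lambda)=2(k+1)(k+e),\qquad g(P^\lambda)=k(2s-5)+e(s-3).$$
The first interval starts at $2.$ When $s\geq4$ is replaced by $s-1,$ the number $\sigma(\lambda)$ increases by $2k+2,$ while $g(P^\lambda)\geq3k+e\geq2k+1.$ So there are no holes. The last interval, for $s=3,$ ends at $2(k+1)(k+e)+k=n(n-3)/2.$

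\smallskip
{\it Case 2: $m\geq3.$} Take $\lambda=(n-k,1^k),$ $1\leq k\leq n-2.$ The two vertices of $P^\lambda$ have loops, and the multiplicity between them is $(m-1)(n-k)-2>0.$ We have
$$\sigma(\lambda)=k(k+1),\qquad g(P^\lambda)=k\big((m-1)(n-k)-3\big)+(m-3)\binom k2.$$
The first interval starts at $2.$ For $k\leq n-3$ we have $g(P^\lambda)\geq3k\geq2k+1,$ so again there are no holes. For $k=n-2$ the interval ends at $g_n^{(m)}-(m-2).$ This suffices for $m=3.$

For $m\geq4,$ the partition $(1^n)$ contributes $q^{n(n-1)}\Omega_n^{(m-2)},$ and $g_n^{(m)}=g_n^{(m-2)}+n(n-1).$ So it suffices to know that $\Omega_n^{(m-2)}$ contains the degrees $g_n^{(m-2)}-w,$ $1\leq w\leq m-3.$ For $m=4$ the only such degree is $n(n-3)/2,$ which is non-negative and different from $1.$ For $m\geq5$ the smallest one is
$$(m-3)\Big(\binom n2-1\Big)-n+1\geq n^2-2n-1\geq2.$$
In both cases the induction hypothesis applies.\end{proof}

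For an admissible star we have $p_c=0$ and $p=n\sum_{i\ne c}\binom{r_i}2.$

\begin{lemma}\label{star}Let $P$ be an admissible star.

(i) If $h=0,$ then $T_P=v^pT_n^{(m)}$ and $g=p+g_n^{(m)}.$

(ii) If $h>0,$ then $p+1\leq g,$ $[p+1,g]\subset S(P),$ and $[v^p]T_P=T_n^{(m)}(0).$\end{lemma}

\begin{proof}We use induction. If there are no leaves, then (i) is a tautology. For a leaf $i,$ put $r=r_i$ and $a=a_{ic}.$ The edge $(i,c)$ is good, with $\nu=n.$ After unlinking it, $P_n$ is an admissible star with center $u.$ This center has $a_{cc}+2a-1$ loops, and the data $(r,a)$ of the leaf $i$ are replaced by $(r-1,a-1).$ If $r=1,$ this leaf disappears.

(i) Here $r=a.$ For $k<n$ the vertex $i$ of $P_k$ has dimension $an-k,$ and its multiset has only $(a-1)n$ elements. So $T_{P_k}=0$ by Lemma \ref{vanishing}, and $T_P=v^{n(a-1)}T_{P_n}.$ The star $P_n$ has the same $m,$ $n$ and $h.$ Both $p$ and $g$ have decreased by $n(a-1).$ The assertion follows by induction.

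(ii) Choose a leaf with $r<a.$ In the proof of Lemma \ref{overlap}, the multiset $L'$ consists of $n$ copies of each of $0,\dots,a-2.$ So $k_0=0$ and $\kappa_k=r-1,$ and by \eqref{step}
\begin{equation}\label{star_bottom}b_k=p+k(a-r),\qquad0\leq k\leq n.\end{equation}
By Lemma \ref{vanishing}, only $P_0$ contributes to $[v^p]T_P.$ It is an admissible star with the same $m,$ $n$ and $p.$ So $[v^p]T_P=T_n^{(m)}(0),$ by induction or by (i).

For $1\leq k\leq n-1,$ the pairs $P_k$ and $P_k^-$ contain a triangle $i,c,u,$ so they are not stars. By Lemma \ref{non_star} and \eqref{no_hole}, the set $S(P)$ contains the non-empty interval $[b_1,g_{n-1}].$ In particular, $p+1\leq g.$ We extend this interval in both directions.

If $a-r=1,$ then $b_1=p+1.$ If $a-r\geq2,$ then the star $P_0$ has $h>0,$ so $[p+1,g_0]\subset S(P).$ Lowering the multiplicity of its edge $(i,c)$ from $a-1$ to $r+1,$ we get another star with $h>0$ and with the same $p.$ By induction its number $g$ is at least $p+1.$ Hence $g_0\geq p+1+(a-r-2)=b_1-1.$ In both cases $[p+1,g_{n-1}]\subset S(P).$

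If $r=1,$ then $g_{n-1}=g-1,$ and we conclude by \eqref{max}. Let $r\geq2.$ Then the star $P_n$ has $h>0,$ so $[b_n+1,g]\subset S(P).$ In $P_{n-1}^-$ the edge $(u,c)$ has multiplicity $a_{cc}+a-1\geq2.$ Lowering it by one decreases $g.$ It does not change adjacency, and it does not change $p,$ because $u$ has a loop and $p_c$ stays zero by \eqref{p_zero}. Applying Lemma \ref{non_star} to the resulting pair, we get $g(P_{n-1}^-)-p(P_{n-1}^-)\geq1.$ So $b_n\leq g_{n-1}$ by \eqref{no_hole}, and $[p+1,g]\subset S(P).$\end{proof}

We can now finish the proof. For an admissible pair which is not a star, the theorem follows from Lemmas \ref{vanishing} and \ref{non_star}. For an admissible star we have $m\geq1,$ and $T_n^{(m)}(0)\ne0$ exactly when $\eps=0,$ by Lemma \ref{one_vertex} and the equality $T_n^{(1)}=0.$ So the case $h>0$ follows from Lemmas \ref{vanishing} and \ref{star}(ii). The case $h=0,$ $m\geq2$ follows from Lemmas \ref{star}(i) and \ref{one_vertex}. If $h=0$ and $m=1,$ then $T_P=0$ and $g-p=1-n<0,$ so both sides are empty.
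\end{proof}

We turn to the dimension of the highest component. In terms of $T_P,$ Theorem \ref{top_intro} amounts to Theorem \ref{support} together with the following statement.

\begin{theo}\label{top}Let $P$ be admissible, $|\gamma|\geq2.$ Then $[v^p]T_P$ equals the right-hand side of \eqref{top_formula}. If $P$ is a star with $\eps=1,$ then $[v^{p+1}]T_P$ equals $hn+1$ for $m\geq2,$ and $2h$ for $m=1.$\end{theo}

\begin{proof}The first assertion is contained in Lemma \ref{vanishing}. For $h=0,$ the second one follows from Lemmas \ref{star}(i) and \ref{one_vertex}, and from $T_n^{(1)}=0.$

For $h>0,$ unlink a leaf $i$ with $r<a,$ as in Lemma \ref{star}(ii). By \eqref{star_bottom}, the coefficient of $v^{p+1}$ is the same for $P$ and $P_0,$ unless $a=r+1.$ In the latter case the difference is
$$\tau:=[v^{p(P_1)}]T_{P_1}.$$
When we lower the multiplicities one at a time until $h=0,$ this happens exactly $h$ times. So it suffices to prove that $\tau=n$ for $m\geq2,$ and $\tau=2$ for $m=1.$

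We apply the first assertion to $P_1.$ Its vertices $u,c,i$ have dimensions $1,$ $n-1,$ $rn-1.$ The vertices $u$ and $c$ are adjacent, and each leaf $l$ of $P,$ including $i,$ is joined to both of them with multiplicity at least $r_l.$ The set $I_+$ for $P_1$ consists of the leaves with $r_l\geq2,$ and $\rho_l=r_l-1.$ Put
$$Y=\prod_ly_l^{r_l-1},\qquad\Pi=\prod_l(1-y_l),$$
with the products over all the leaves of $P.$ The definition of $B_{P_1}$ gives
$$B_{P_1}\cdot\prod_{l:\,r_l=1}(1-y_l)=\begin{cases}
1+\Big(\dfrac{y_c}{1-y_c}\pm y_u\Big)\Pi&\text{if $a_{cc}=0$ and all $r_l=1;$}\\[2mm]
1+(\pm y_c\pm y_u)Y\Pi&\text{otherwise.}
\end{cases}$$
Hence the coefficient of $y_uy_c^{n-1}$ in $\log B_{P_1}$ is $\pm\Pi^2(1-\Pi)^{n-2}$ in the first case, and $\pm Y^n\Pi^n$ in the second. The dimension vector of $P_1$ is indivisible and $\tau\geq0.$ So $\tau$ is the absolute value of the coefficient of $Y^ny_i^{n-1}\prod_{l\ne i}y_l^n$ in this polynomial.

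In the second case $m\geq2,$ and we get $\tau=n.$ In the first case $Y=1,$ and $m$ is the number of leaves. If there is a leaf $l\ne i,$ then only the term $\pm\Pi^n$ has degree $n$ in $y_l,$ and again $\tau=n.$ If $m=1,$ the polynomial is $\pm(1-y_i)^2y_i^{n-2},$ and $\tau=2.$\end{proof}

\section{Applications to quantum DT invariants and moduli spaces}
\label{s:applications}

By \eqref{H}, the quantum Donaldson-Thomas invariant of $Q$ with zero potential and dimension vector $\gamma$ is $q^{\chi_Q(\gamma,\gamma)/2}\Omega_\gamma(q).$ So Theorem \ref{support_intro} lists all its monomials, and Theorem \ref{top_intro} gives its leading coefficient. In particular, we can say when the bound of \cite{E} is attained.

\begin{cor}Let $(Q,\gamma)$ be a connected pair with $|\gamma|\geq2.$ Equality in \eqref{Efimov_bound} holds for some $d\in D(Q,\gamma)$ exactly in the following two cases:

(i) $Q$ has at least two vertices, and $\gamma^i=1$ at every loopless vertex;

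(ii) $Q=Q_m$ with $m\geq2$ even, and $\gamma=2.$\end{cor}

\begin{proof}Since $d\leq g,$ equality forces $\gamma^i=1$ at all loopless vertices. Under this condition $p=0,$ by \eqref{p_zero}, and the pair is a star if and only if it has one vertex. It remains to apply Theorem \ref{support_intro}.\end{proof}

For the $m$-loop quiver, the invariants of \cite{R1} are $DT_n^{(m)}(q)=q^{(m-1)\binom n2}\Omega_n^{(m)}(q^{-1}).$ It is shown in \cite{E}, Section 4, that they are divisible by $q^{n-1}.$ For $m\geq2$ and $n\geq3,$ Lemma \ref{one_vertex} shows that the lowest term is $q^n,$ with coefficient $1,$ and that all the powers from $q^n$ to $q^{(m-1)\binom n2}$ occur, except for $q^{(m-1)\binom n2-1}.$

Now suppose that $|\gamma|\geq2$ and that $Q$ has a simple representation of dimension $\gamma.$ Let $X_\gamma=M_\gamma/\!\!/G_\gamma$ be the variety of semisimple representations, and let $X_\gamma^{s}$ be the open subset of simple ones. The theorems of Meinhardt and Reineke \cite{MR} (combined with Poincar\'e duality) and of Franzen and Reineke \cite{FR} say that $X_\gamma$ has no odd intersection cohomology, and that
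\begin{equation}\label{IH}[q^d]\,\Omega_\gamma=\dim IH^{2d}(X_\gamma,\Q)=\dim CH^d(X_\gamma^s)_\Q.\end{equation}
Thus Theorem \ref{support_intro} tells exactly which of these groups are non-zero.

Suppose in addition that $\gamma$ is indivisible. Choose $\theta\in\Z^I$ with $\theta\cdot\gamma=0$ and $\theta\cdot\beta\ne0$ for $0<\beta<\gamma.$ By \cite{R2}, the moduli space $X_\gamma^\theta$ of $\theta$-stable representations is a small resolution of $X_\gamma.$ Its fiber $Z$ over the zero representation is the projective variety of $\theta$-stable nilpotent representations. The estimate $\dim Z\leq g$ is proved in \cite{R2}, Corollary 4.2. We obtain the exact value, and also an explicit free generator in each bidegree.

\begin{cor}Under these assumptions, $\dim Z=g-p,$ and the number of irreducible components of $Z$ of this dimension is given by \eqref{top_formula}. Moreover, the space $V_\gamma^{prim}$ can be chosen to contain
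$$1,\ \ell,\ \ell^2,\ \dots,\ \ell^{g-p},\qquad\text{where }\ell=\sum_{i,\alpha}\theta_ix_{i,\alpha}.$$\end{cor}

\begin{proof}Scaling of the arrows contracts $X_\gamma$ to the zero representation. So $IH^\cdot(X_\gamma,\Q)$ is the stalk of the intersection complex at this point, and by smallness it equals $H^\cdot(Z,\Q).$ The highest non-zero cohomology of a projective variety $Z$ is in degree $2\dim Z,$ and it has a basis indexed by the components of maximal dimension. By \eqref{IH} we have $\Omega_\gamma\ne0,$ so the pair is admissible. It is not a star, since $\gamma$ is indivisible. The first two assertions now follow from Theorems \ref{support_intro} and \ref{top_intro}.

Since $\theta\cdot\gamma=0,$ we have $\ell\in\cH_\gamma^{prim}.$ Consider the restriction from $\cH_\gamma$ to the equivariant cohomology of the $\theta$-stable locus, which contains $H^\cdot(X_\gamma^\theta,\Q)$ as a subring. It takes $\ell,$ up to sign, to the ample class of $X_\gamma^\theta.$ Hence it does not kill $\ell^d$ for $d\leq\dim Z.$

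On the other hand, let $\gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\ne0.$ By the definition of the product \cite{KS}, a class in $\cH_{\gamma_1}\star\cH_{\gamma_2}$ is supported on the locus of representations having a subrepresentation of dimension $\gamma_1.$ By super-commutativity, it is also supported on the analogous locus for $\gamma_2.$ The numbers $\theta\cdot\gamma_1$ and $\theta\cdot\gamma_2$ have opposite signs, so one of these loci has no stable points. Thus the restriction kills all decomposable elements. So the powers $\ell^d,$ $0\leq d\leq g-p,$ are not decomposable. They have different degrees, and hence can be included in a graded complement $V_\gamma^{prim}.$\end{proof}

\end{document}
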